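\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rspace}{{\mathbb R}}
\newcommand{\Sspace}{{\mathbb S}}
\newcommand{\Zspace}{{\mathbb Z}}
\newcommand{\Lspace}{{\mathbb L}}
\newcommand{\Expect}[1]{{\mathbb E}\left[{#1}\right]}
\newcommand{\Prob}[1]{{\mathbb P}\left[{#1}\right]}
\newcommand{\Cost}[2]{{\rm Cost}_{#1}({#2})}
\newcommand{\diff}{\,{\rm d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\uuu}{{\bf u}}
\newcommand{\ttt}{{\bf t}}
\newcommand{\rbeta}{\tilde{\beta}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\interior}{int}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
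\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Expected Costs of Lunar Minimum Spanning Trees for Any Number of Colors and in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Draganov, Edelsbrunner, Rosenmeier, and Saghafian recently proved that the lunar Euclidean minimum spanning tree of $n$ random points with $s+1$ random colors in $[0,1]^2$ has expected cost $(c_s + o(1)) \sqrt{n}$.
  They asked whether $c_s > c_{s+1}$ for all $s$, and whether such constants exist in every dimension, $d$, and every homology degree, $p$.
  We answer both questions in the affirmative.
  Our estimate of the expected cost is uniform in the number of colors and gives the asymptotics whenever $s \log s = o(n)$.
  As $s$ goes to infinity, the constants are asymptotic to a positive multiple of $((\log s)^{d-1}/s)^{1-1/d}$, which in the plane is $\sqrt{(\log s)/s}$.
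  We also show that the monotonicity in $s$ fails in high dimensions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Given finitely many points in $s+1$ colors, a \emph{lune} is the common intersection of $s+1$ balls of radius $r$ whose centers are points of different colors.
As $r$ increases, the components of the union of all lunes appear and merge.
In the plane, Draganov, Edelsbrunner, Rosenmeier, and Saghafian \cite{DERS26} record these events in the \emph{lunar Euclidean minimum spanning tree} (or lunar EMST), whose cost is twice the total lifetime of all components but the first.
For one color, this is the length of the standard EMST, and in general it is twice the $1$-norm of one of the chromatic persistence diagrams defined in \cite{CDES26}.
The main theorem of \cite{DERS26} says that for fixed $s$, the expected cost for $n$ uniformly distributed and randomly colored points in $[0,1]^2$ is $(c_s + o(1)) \sqrt{n}$.
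The theorem gives no information on how $c_s$ depends on $s$.
Experiments suggest $c_0 \approx 0.647$ and $c_1 \approx 0.351$, and bounds for these two constants can be found in \cite{DERS25}.
Among the open questions in \cite[Section~5]{DERS26} are whether $c_s > c_{s+1}$ for all $s$, and whether there are similar constants, $c_{s,p,d}$, for the degree-$p$ homology of lunes in $\Rspace^d$.

\smallskip
We settle both questions, and we remove the assumption that $s$ is fixed.
Writing $k = s+1$ for the number of colors, we prove that for all $d \geq 2$ and $0 \leq p \leq d-1$, the expected cost in degree $p$ is
\begin{align}
  c_{s,p,d} \cdot n^{1 - 1/d} \cdot \left[ 1 + O \left( \left( \tfrac{k (1 + \ln k)}{n} \right)^{1/d} \right) \right] ,
  \qquad \mbox{with} \qquad
  c_{s,p,d} \sim \kappa_{p,d} \left( \tfrac{(\ln k)^{d-1}}{k} \right)^{1-1/d}
  \label{eqn:intro}
\end{align}
as $k \to \infty$, for a constant $\kappa_{p,d} > 0$.
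The first formula holds as soon as $n$ exceeds a constant times $k (1 + \ln k)$, which is the order of magnitude needed for all colors to occur, and the constants implicit in this statement depend only on $d$.
In the plane, we prove $c_0 > c_1 > c_2 > \ldots$.
By \eqref{eqn:intro}, the ratio of consecutive constants tends to $1$, so bounding them one at a time is not promising.
We instead compare $k$ with $k-1$ colors directly, using two inequalities for the expected number of holes in the union of lunes.
Some restriction on the dimension is necessary, since $c_{1,0,d} > c_{0,0,d}$ for large $d$.

\smallskip
Most of the earlier work is about a single color.
The existence of the constant for the standard EMST goes back to Beardwood, Halton, and Hammersley \cite{BHH59} and Steele \cite{Ste88}, and Avram and Bertsimas \cite{AvBe92} write it as an integral of the density of components.
Rates of convergence for sub-additive Euclidean functionals are due to Alexander \cite{Ale94} and to Redmond and Yukich \cite{ReYu94}; see also \cite[Chapter~5]{Yuk98}.
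This is the theory used in \cite{DERS26}, where it is applied to one value of $s$ at a time.
For higher degrees, Yogeshwaran, Subag, and Adler \cite{YSA17} prove laws of large numbers for Betti numbers, Hiraoka, Shirai, and Trinh \cite{HST18} for persistence diagrams, and Divol and Polonik \cite{DiPo19} for the total persistence.
The latter result includes the existence of $c_{0,p,d}$.
We borrow the use of the Mayer--Vietoris sequence from \cite{YSA17}, and our analysis for many colors builds on the observation by Hall \cite{Hal85} that the gaps in a dense union of random balls resemble the cells of a Poisson hyperplane tessellation.

\medskip \noindent \textbf{Outline.}
Section~\ref{sec:2} defines the cost in any dimension and degree and collects the topological tools.
Section~\ref{sec:3} studies the lunes of Poisson point processes and defines the constants.
Section~\ref{sec:4} states and proves the main theorem.
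Section~\ref{sec:5} lists what remains open.
Appendix~\ref{app:A} contains the plane-sweep argument on which the monotonicity rests.

\section{Lunes and their Betti Numbers}
\label{sec:2}

This section is deterministic.
Throughout the paper, $d \geq 2$, $0 \leq p \leq d-1$, $s \geq 0$, and $k = s+1$.
The letter $C$ denotes a positive constant that depends only on $d$ and may change from one occurrence to the next.
In particular, it never depends on $k$.

\subsection{The Cost in Degree $p$}
\label{sec:2.1}

Write $D_r(a)$ for the closed ball with radius $r$ and center $a \in \Rspace^d$, which is empty if $r < 0$, and $\nu_d$ for the volume of the unit ball.
A \emph{box} is a product of $d$ compact intervals, some of which may be points, and $Q_w = [-\frac{w}{2}, \frac{w}{2}]^d$.
Let $A \subseteq \Rspace^d$ be a locally finite set with color classes $A_0, A_1, \ldots, A_s$.
The union of its lunes of radius $r$ is
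\begin{align}
  \Lspace_r &= U_0 \cap U_1 \cap \ldots \cap U_s , \qquad \mbox{in which} \qquad U_i = \bigcup\nolimits_{a \in A_i} D_r(a) .
\end{align}
We use homology with coefficients in a fixed field, and write $\beta_j$ for the $j$-th Betti number of a space or a pair of spaces, and $\beta = \sum_j \beta_j$.
Furthermore, $\rbeta_0 = \max \{ \beta_0 - 1, 0 \}$ and $\rbeta_j = \beta_j$ for $j \geq 1$.
\begin{definition}
  \label{dfn:cost}
  The \emph{cost in degree $p$} of a finite colored set is $\Cost{p}{A} = 2 \int_0^\infty \rbeta_p (\Lspace_r) \diff r$.
\end{definition}
This is twice the sum of the finite lifetimes in the degree-$p$ persistence diagram of the spaces $\Lspace_r$.
For $d=2$ and $p=0$, it is the cost of the lunar EMST in \cite[(2.1)]{DERS26}.
It vanishes if a color is missing, and it would vanish for $p \geq d$.

\smallskip
If $A$ is contained in a box, $Q$, then moving a point straight to its nearest point in $Q$ does not increase its distance to any point of $A$.
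Hence,
\begin{align}
  \Lspace_r &\simeq \Lspace_r \cap Q ,
  \label{eqn:retraction}
\end{align}
and $\rbeta_p (\Lspace_r) = 0$ once $r$ exceeds the diameter of $Q$.

\smallskip
We use two known results.
The first is the Nerve Theorem: a finite union of compact convex sets has the homotopy type of its nerve, naturally with respect to inclusions \cite{BKRR23}.
The second is a bound by Basu \cite{Bas99}, whose proof by Morse theory and Mayer--Vietoris sequences works over any field.
If $X \subseteq \Rspace^d$ is obtained by unions and intersections from $N$ sets of the form $\{ P \geq 0 \}$, with $P$ a polynomial of degree at most $2$, then
\begin{align}
  \beta (X) &\leq C (1+N)^d .
  \label{eqn:Basu}
\end{align}

\subsection{Cutting along a Grid}
\label{sec:2.2}

Finitely many hyperplanes normal to the coordinate axes decompose a box into smaller boxes.
We refer to these boxes and all their faces as \emph{cells}.
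Given closed semi-algebraic sets $X \subseteq Y$ and a box $B$, we abbreviate $\beta_j [B] = \beta_j (Y \cap B, X \cap B)$ and $\beta [B] = \sum_j \beta_j [B]$.
\begin{lemma}
  \label{lem:cutting}
  Let $B$ be a box decomposed into cells.
  \begin{enumerate}[(1)]
    \item If a hyperplane cuts $B$ into boxes $B'$ and $B''$, then $| \beta_j [B] - \beta_j [B'] - \beta_j [B''] | \leq \beta [B' \cap B'']$.
    \item $\beta [B] \leq \sum_\sigma \beta [\sigma]$, in which the sum is over all cells.
    \item Any two closed semi-algebraic sets $X, Y \subseteq B$, nested or not, satisfy
    \begin{align}
      | \rbeta_p (X) - \rbeta_p (Y) | &\leq \sum\nolimits_{\sigma \colon X \cap \sigma \neq Y \cap \sigma} \left[ \beta (X \cap \sigma) + \beta (Y \cap \sigma) + 2 \beta (X \cap Y \cap \sigma) \right] .
    \end{align}
  \end{enumerate}
\end{lemma}
\begin{proof}
  The sets involved can be triangulated simultaneously, so the relative Mayer--Vietoris sequence is exact.
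  It implies (1) as well as $\beta [B] \leq \beta [B'] + \beta [B''] + \beta [B' \cap B'']$.
  Call a cell of a box \emph{inner} if it is not contained in the relative boundary of this box.
  The inner cells of $B'$, $B''$, and $B' \cap B''$ partition those of $B$, so induction gives (2), even with the sum restricted to the inner cells.

  \smallskip
  For (3), the exact sequence of a pair gives $| \beta_p (X) - \beta_p (Y) | \leq \beta (X, X \cap Y) + \beta (Y, X \cap Y)$, and passing from $\beta_p$ to $\rbeta_p$ does not increase the left-hand side.
  Apply (2) to both pairs.
  A cell in which $X$ and $Y$ agree contributes nothing, and for any other cell we bound the total Betti number of a pair by the sum of those of its two spaces.
\end{proof}

\section{Lunes of Poisson Point Processes}
\label{sec:3}

In this section, $A_0, A_1, \ldots, A_s$ are independent Poisson point processes, each with intensity $\varrho \in [\frac{1}{2}, 2]$ in a region $\Omega$.
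To get bounds that are uniform in $k$, we work with the scales
\begin{align}
  \Lambda = 1 + \ln k , \qquad R = \Lambda^{1/d} , \qquad \ell = R^{1-d} , \qquad \delta = \sqrt{d} \, \ell , \qquad r_0 = ( \ln k / \nu_d )^{1/d} .
  \label{eqn:scales}
\end{align}
Note that $\ell \leq 1 \leq R$ and $r_0 \leq C R$.
The intuition for $\varrho = 1$ is that the lunes fill space while $r$ passes through an interval of length about $\ell$ around $r_0$, and that their topological features have size about $\ell$.
We consider two cases: $\Omega = \Rspace^d$ with radii in $J = [0, \infty)$, and $\Omega = Q_L$ with $L \geq 20 \delta$ and radii in $J = [0, L/5]$.

\subsection{Local Complexity}
\label{sec:3.1}

Set $V_x (r) = \varrho \vol ( D_r (x) \cap \Omega )$.
Let $\sigma \subseteq \Omega$ be a cell with center $x$ and sides of length at most $\ell$, and for $r \in J$ write
\begin{align}
  D^- = D_{r - \delta} (x) , \qquad D^+ = D_{r + \delta} (x) , \qquad u = V_x (r - \delta) , \qquad v = V_x (r + \delta) .
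\end{align}
A ball of radius $r$ contains $\sigma$ if its center lies in $D^-$, and it misses $\sigma$ if its center lies outside $D^+$.
We call $\sigma$ \emph{quiet} in the following two cases:
\begin{itemize}
  \item $u \geq \ln k$ and every color occurs in $D^-$, which implies $\sigma \subseteq \Lspace_r$;
  \item $v < \ln k$ and some color does not occur in $D^+$, which implies $\sigma \cap \Lspace_r = \emptyset$.
\end{itemize}
If every color occurs in $D^+$, we let $N_\sigma$ be the number of points in $D^+$ whose color does not occur in $D^-$, and $M_\sigma$ the number of points in $D^+$ whose color occurs at most once in $D^-$.
Otherwise, $N_\sigma = M_\sigma = 0$.
The \emph{weight} of $\sigma$ is $W_\sigma = 0$ if $\sigma$ is quiet, and $W_\sigma = (1 + N_\sigma)^d$ if it is not.
Only $N_\sigma$ balls are needed to describe $\Lspace_r \cap \sigma$.
If $\sigma$ is not quiet, \eqref{eqn:Basu} therefore implies that every set obtained by unions and intersections from $\Lspace_r \cap \sigma$ and the faces of $\sigma$ has total Betti number at most $C W_\sigma$.
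\begin{lemma}
  \label{lem:local}
  Let $g_\sigma (r) = \exp ( - \frac{1}{2} | v - \ln k | )$.
  For all $r \in J$ and all $0 \leq j \leq d(d+1)$,
  \begin{align}
    \Expect{W_\sigma} &\leq C g_\sigma (r) ; \label{eqn:W} \\
    \Expect{M_\sigma^{d+1}} &\leq C (R+r)^{d(d+1)} g_\sigma (r) ; \label{eqn:M} \\
    \int\nolimits_J (R+r)^j g_\sigma (r) \diff r &\leq C R^j \ell . \label{eqn:g}
  \end{align}
\end{lemma}
\begin{proof}
  Write $\Delta = v - u$ and $z = k e^{-v}$, so $\min \{ z, 1/z \} = g_\sigma^2$.
  At least one of the $2^d$ orthants of $D^+$ is contained in $\Omega$, which implies $(r + \delta)^d \leq C v$ and $\diff v / \diff r \geq v^{1-1/d} / C$.
  Hence, $\Delta \leq C \ell (r + \delta)^{d-1} \leq C (v / \Lambda)^{1 - 1/d} \leq C (1 + | v - \ln k |)^{1 - 1/d}$.
  Since the exponent is less than $1$, we get
  \begin{align}
    e^{2 (d+1) \Delta} g_\sigma^2 &\leq C g_\sigma .
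    \label{eqn:Delta}
  \end{align}
  The probability that $\sigma$ is not quiet is at most $k e^{-u} = e^\Delta z$ if $u \geq \ln k$, at most $(1 - e^{-v})^k \leq 1/z$ if $v < \ln k$, and at most $1 \leq e^\Delta z$ in the remaining case.
  In each case, the bound is at most $e^\Delta g_\sigma^2$.

  \smallskip
  Next, let $m \leq d+1$, and let $Y_0, Y_1, \ldots, Y_s$ be identically distributed non-negative integers, with $Y_i$ a function of $A_i$.
  Expand $(\sum_i Y_i)^m$ and multiply by the indicator that all colors occur in $D^+$.
  There are at most $C k^j$ terms that involve exactly $j$ colors, and by independence, each has expectation at most $\Expect{Y_0^m}^j (1 - e^{-v})^{k-j} \leq \Expect{Y_0^m}^j e^{j - z}$.
  The total expectation is therefore at most $C (y + y^m) e^{-z}$, in which $y = k \, \Expect{Y_0^m}$.
  Both $N_\sigma^m$ and $M_\sigma^m$ are of this form.
  If $\Pi$ is a Poisson variable with mean $\Delta$, then $\Expect{(1 + \Pi)^m} \leq C e^\Delta$.
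  So $y \leq C k e^{-u} e^\Delta = C e^{2 \Delta} z$ for $N_\sigma$, and $y \leq C (1+v) e^{2 \Delta} z$ for $M_\sigma$.
  Since $(z + z^m) e^{-z} \leq C g_\sigma^2$ and $1 + v \leq C (R+r)^d$, we get \eqref{eqn:W} and \eqref{eqn:M} from \eqref{eqn:Delta}.

  \smallskip
  Substituting $v$ for $r$ bounds the integral in \eqref{eqn:g} by $C \int_0^\infty (R^j + v^{j/d}) v^{1/d - 1} e^{- |v - \ln k| / 2} \diff v$.
  For every fixed $a > -1$, the integral of $v^a e^{- |v - \ln k| / 2}$ is at most a constant times $\Lambda^a$, as we see by splitting it at $v = \Lambda / 2$.
  This implies \eqref{eqn:g} because $\Lambda^{1/d - 1} = \ell$.
\end{proof}

\subsection{Densities of Betti Numbers}
\label{sec:3.2}

For the rest of this section, $\Omega = \Rspace^d$ and $\varrho = 1$, so $g_\sigma = g$ is the same for all cells.
For a box $B$, we set $\beta_p^* (B) = \beta_p (\Lspace_r \cap B)$ if $r < r_0$, and $\beta_p^* (B) = \rbeta_p (\Lspace_r \cap B) = \beta_{p+1} (B, \Lspace_r \cap B)$ if $r \geq r_0$.
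\begin{lemma}
  \label{lem:density}
  The limit $b_p (r) = \lim_{w \to \infty} w^{-d} \, \Expect{\beta_p (\Lspace_r \cap Q_w)}$ exists, and for all $w \geq \ell$,
  \begin{align}
    \left| \Expect{\beta_p^* (Q_w)} - w^d b_p (r) \right| \leq C (w / \ell)^{d-1} g(r)
    \qquad \mbox{and} \qquad
    b_p (r) \leq C \ell^{-d} g(r) .
    \label{eqn:density}
  \end{align}
\end{lemma}
\begin{proof}
  We apply Lemma~\ref{lem:cutting} to the pair $(\Lspace_r, \emptyset)$ if $r < r_0$, and to $(\Rspace^d, \Lspace_r)$ if $r \geq r_0$.
  A quiet cell misses $\Lspace_r$ in the first case and is contained in $\Lspace_r$ in the second, so $\beta [\sigma] \leq C W_\sigma$ for every cell.
  By Lemma~\ref{lem:cutting}~(2) and \eqref{eqn:W}, a box with sides $w_1, \ldots, w_d \geq 0$ satisfies
  \begin{align}
    \Expect{\beta [B]} &\leq C g(r) \prod\nolimits_i (1 + w_i / \ell) .
    \label{eqn:box}
  \end{align}
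  Let $w' \geq w$ and $m = \lfloor w' / w \rfloor$.
  Cut at most $d$ slabs of thickness less than $w$ off $Q_{w'}$, and split the rest into $m^d$ translates of $Q_w$, one cut at a time.
  The latter cuts have $d-1$ sides of length at least $\ell$ each, and total $(d-1)$-dimensional volume at most $d m^d w^{d-1}$.
  By Lemma~\ref{lem:cutting}~(1), \eqref{eqn:box}, and stationarity,
  \begin{align}
    \left| \Expect{\beta_p^* (Q_{w'})} - m^d \, \Expect{\beta_p^* (Q_w)} \right| &\leq C g(r) \left[ m^d (w / \ell)^{d-1} + (w / \ell) (w' / \ell)^{d-1} \right] .
  \end{align}
  Divide by $(w')^d$ and let $w' \to \infty$.
  The upper and lower limits of $\Expect{\beta_p^* (Q_{w'})} / (w')^d$ both differ from $\Expect{\beta_p^* (Q_w)} / w^d$ by at most $C g(r) \ell^{1-d} / w$.
  Since $w$ is arbitrary, they agree.
  Furthermore, $\beta_p^*$ and $\beta_p$ differ by at most $1$, so we get the limit and the first inequality.
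  The second follows from \eqref{eqn:box}.
\end{proof}

We can now define the constants of the main theorem:
\begin{align}
  c_{s,p,d} &= 2 k^{1/d - 1} \int\nolimits_0^\infty b_p (r) \diff r .
  \label{eqn:constant}
\end{align}
They are finite by \eqref{eqn:g} and \eqref{eqn:density}.
To get lower bounds, we tile a large cube with translates of $Q_w$.
The Betti numbers in the tiles whose boundaries miss $\Lspace_r$ add up, so
\begin{align}
  b_p (r) &\geq w^{-d} \, \Prob{\Lspace_r \cap \partial Q_w = \emptyset \mbox{ and } \beta_p (\Lspace_r \cap Q_w) \geq 1} .
  \label{eqn:lower}
\end{align}
The event in \eqref{eqn:lower} occurs if $X \subseteq \Lspace_r \cap Q_w \subseteq X' \subseteq \interior Q_w$ for two spaces with the homotopy type of $\Sspace^p$ whose inclusion is a homotopy equivalence.
In this case, we say that $\Lspace_r \cap Q_w$ is \emph{sandwiched}.
\begin{lemma}
  \label{lem:positive}
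  All constants $c_{s,p,d}$ are positive.
\end{lemma}
\begin{proof}
  Take a regular $(p+1)$-simplex with center $0$ and circumradius $1$.
  For all $r$ in an interval $(r_1, 1)$, the nerve of the balls of radius $r$ centered at its vertices is the boundary of the simplex.
  Fix $\ee < (1 - r_1) / 2$.
  With positive probability, every color has a point within distance $\ee$ of every vertex, and every point of $A \cap Q_8$ is within distance $\ee$ of a vertex.
  For $r_1 + \ee < r < 1 - \ee$, the set $\Lspace_r \cap Q_6$ is then sandwiched between the unions of balls of radii $r - \ee$ and $r + \ee$ centered at the vertices, so $b_p (r) > 0$.
\end{proof}

\subsection{Components and Holes in the Plane}
\label{sec:3.3}

For $d = 2$, we write $c_s = c_{s,0,2}$ and use the area of the disks, $t = \pi r^2$, as the parameter.
A given point is covered by one color with probability $\varphi = 1 - e^{-t}$, and by all colors with probability $F_k (t) = \varphi^k$.
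Let $T_k$ be a random variable with distribution function $F_k$; that is: the maximum of $k$ independent standard exponential variables.
We define
\begin{align}
  a_k = \tfrac{1}{2} \, \Expect{T_k^{-1/2}} \qquad \mbox{and} \qquad h_k = \int\nolimits_0^\infty b_1 \, t^{-1/2} \diff t ,
\end{align}
and note that $a_1 = \frac{1}{2} \sqrt{\pi}$ and that $a_k$ is strictly decreasing.
The Euler characteristic, $\chi$, reduces the cost of the lunar EMST to a count of holes.
\begin{lemma}
  \label{lem:Euler}
  For $d=2$, we have $b_0 - b_1 = (t F_k')'$ and $\sqrt{\pi k} \cdot c_s = a_k + h_k$.
\end{lemma}
\begin{proof}
  Let $\per$ be twice the first intrinsic volume.
  The mean value formulas for the Boolean model \cite[Section~9.1]{ScWe08} say that
  \begin{align*}
    \Expect{\area (K \cap U_i)} &= \varphi \area K ; \\
    \Expect{\per (K \cap U_i)} &= \varphi \per K + 2 \pi r e^{-t} \area K ; \\
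    \Expect{\chi (K \cap U_i)} &= \varphi \chi (K) + r e^{-t} \per K + (1-t) e^{-t} \area K
  \end{align*}
  for compact convex $K$, and by additivity for finite unions of such sets.
  Apply them $k$ times, starting with $K = Q_w$.
  The coefficient of $\area Q_w$ in $\Expect{\chi (\Lspace_r \cap Q_w)}$ is
  \begin{align}
    k \varphi^{k-1} (1-t) e^{-t} + k (k-1) \varphi^{k-2} t e^{-2t} &= (t F_k')' ,
  \end{align}
  which proves the first claim.
  By \eqref{eqn:constant}, $\sqrt{\pi k} \cdot c_s = \int_0^\infty b_0 \, t^{-1/2} \diff t$, and integration by parts gives $\int_0^\infty (t F_k')' t^{-1/2} \diff t = a_k$.
\end{proof}

The next lemma describes the effect of one color on the holes in a given set, and it is the geometric core of the proof of monotonicity.
We prove it in Appendix~\ref{app:A}.
\begin{lemma}
  \label{lem:sweep}
  Let $K \subseteq \Rspace^2$ be a finite union of compact convex sets, and $U$ the union of the disks of area $t > 0$ centered at the points of a Poisson point process with intensity $1$ in $\Rspace^2$.
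  Then
  \begin{align}
    \Expect{\beta_1 (K \cap U)} - \beta_1 (K) &= e^{-t} \left[ t \area K - \Theta_K (t) \right]
    \label{eqn:sweep}
  \end{align}
  for a function $\Theta_K$ that is non-negative and non-decreasing.
\end{lemma}

\section{Main Theorem}
\label{sec:4}

We now return to a fixed number of points, state the main result, and prove its three parts.

\subsection{Statement and Proof Strategy}
\label{sec:4.1}

By a \emph{random coloring} we mean that the points receive their colors independently, each of the $k = s+1$ colors with probability $1/k$.
\begin{theorem}
  \label{thm:main}
  Let $d \geq 2$ and $0 \leq p \leq d-1$.
  The constants $0 < c_{s,p,d} < \infty$ defined in \eqref{eqn:constant} have the following properties.
  \begin{enumerate}[(1)]
    \item There is a constant $C_d$, depending only on $d$, such that for all $s \geq 0$ and $n \geq C_d \, k (1 + \ln k)$, a randomly colored set $A$ of $n$ independent and uniformly distributed points in $[0,1]^d$ satisfies
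    \begin{align}
      \left| \frac{\Expect{\Cost{p}{A}}}{c_{s,p,d} \cdot n^{1 - 1/d}} - 1 \right| &\leq C_d \left( \frac{k (1 + \ln k)}{n} \right)^{1/d} .
      \label{eqn:main1}
    \end{align}
    \item There is a constant $0 < \kappa_{p,d} < \infty$ such that
    \begin{align}
      \lim\nolimits_{s \to \infty} c_{s,p,d} \cdot \left( k / (\ln k)^{d-1} \right)^{1 - 1/d} &= \kappa_{p,d} .
      \label{eqn:main2}
    \end{align}
    \item The constants $c_s = c_{s,0,2}$ of the planar lunar EMST satisfy $c_s > c_{s+1}$ for all $s \geq 0$, as well as
    \begin{align}
      \frac{1}{e} \sqrt{\frac{\ln k}{\pi k}} \;\leq\; c_s \;\leq\; \sqrt{\frac{1 + \ln k}{\pi k}} + \frac{1}{2 \sqrt{k}} .
      \label{eqn:main3}
    \end{align}
  \end{enumerate}
\end{theorem}
For $d=2$, $p=0$, and fixed $s$, Part~(1) implies \cite[Theorem~4.1]{DERS26}, so $c_s$ is the constant of that theorem.
Combined with \eqref{eqn:main3}, it says that the expected cost of the planar lunar EMST is $c_s \sqrt{n} + O(1 + \ln k)$.
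\begin{remark}
  The range of $n$ in Part~(1) is best possible up to the factor $C_d$.
  If $n \leq \frac{1}{2} k \ln k$, then the probability that all colors occur is at most twice that for a Poisson number of points with mean $n$, and thus at most $2 (1 - e^{-n/k})^k \leq 2 e^{- \sqrt{k}}$.
  The cost is at most $C n^d$, so the ratio in \eqref{eqn:main1} tends to $0$ as $k \to \infty$.
\end{remark}
For Part~(1), we scale the cube so that every color has density $1$.
We compare the Poisson point process in the cube with the stationary one in Section~\ref{sec:4.2}, and with $n$ points in Section~\ref{sec:4.3}.
Since Lemma~\ref{lem:density} is uniform in $k$, Part~(2) reduces to a limit inside a window of size comparable to $\ell$, which we take in Section~\ref{sec:4.4}.
Section~\ref{sec:4.5} proves Part~(3), and Section~\ref{sec:4.6} shows that the monotonicity does not extend to all dimensions.

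\subsection{The Boundary Layer is Negligible}
\label{sec:4.2}

Points near the boundary of the cube are covered later than points near its center.
For many colors, the delay is much longer than $\ell$, so we compare the union of lunes with a deterministic set that has the same delay.
For a colored set $A \subseteq Q_L$, write $I(A) = \int_0^{L/5} \rbeta_p (\Lspace_r) \diff r$.
\begin{lemma}
  \label{lem:boundary}
  Let $L \geq 20 \delta$, and let the $A_i$ be independent Poisson point processes with intensity $1$ in $Q_L$.
  Then
  \begin{align}
    \left| \Expect{I(A)} - L^d \int\nolimits_0^\infty b_p (r) \diff r \right| &\leq C R (L / \ell)^{d-1} .
    \label{eqn:boundary}
  \end{align}
\end{lemma}
\begin{proof}
  Decompose $Q = Q_L$ with the hyperplanes $x_j \in \ell \Zspace$.
  Fix $r \in J$, let $w$ be the largest multiple of $2 \ell$ with $w \leq L - 2r$, and note that $Q' = Q_w$ is a union of cells.
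  Set $X = \Lspace_r \cap Q$ and $X' = \Lspace_r \cap Q'$.
  We have $X \simeq \Lspace_r$ by \eqref{eqn:retraction}, and $X'$ has the same distribution as for the stationary processes.

  \smallskip
  Let $Z$ be the union of the cells all of whose points, $x$, satisfy $V_x (r) \geq \ln k$.
  Since $u \leq V_x (r) \leq v$ throughout a cell, $\Lspace_r \cap \sigma = Z \cap \sigma$ for every quiet cell $\sigma$.
  If $r < r_0$, then $Z = \emptyset$.
  If $r \geq r_0$, then $Q' \subseteq Z$, and $Z$ is star-shaped with respect to the origin.
  Indeed, slicing the ball parallel to the $j$-th axis shows that $V_x (r)$ is a non-increasing function of $|x_j|$, so with every cell, $Z$ contains the box spanned by the origin and the farthest vertex of this cell.
  In both cases,
  \begin{align}
    Y = X' \cup (Z \setminus \interior Q') \qquad \mbox{and} \qquad Y' = X' \cup (Z \cap \partial Q')
  \end{align}
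  have the same homotopy type, because radial motion deformation retracts $Y$ to $Y'$.
  The sets $X$ and $Y$ agree in every quiet cell and in every cell contained in $\interior Q'$, and so do $X'$ and $Y'$.
  Two applications of Lemma~\ref{lem:cutting}~(3) thus give
  \begin{align}
    | \rbeta_p (X) - \rbeta_p (X') | &\leq C \sum\nolimits_{\sigma \not\subseteq \interior Q'} W_\sigma .
    \label{eqn:layer}
  \end{align}
  Let $\zeta_\sigma$ be the distance of the center of $\sigma$ from $\partial Q$.
  The cells in \eqref{eqn:layer} satisfy $\zeta_\sigma \leq r + 2 \ell$ and therefore $R + \zeta_\sigma \leq 3 (R + r)$.
  By Lemma~\ref{lem:local}, the integral over $J$ of the expectation of \eqref{eqn:layer} is at most
  \begin{align}
    C \sum_\sigma \int\nolimits_J \frac{(R+r)^2}{(R + \zeta_\sigma)^2} \, g_\sigma (r) \diff r
    \leq C R^2 \ell \cdot (L / \ell)^{d-1} \sum_{j \geq 0} \frac{1}{(R + j \ell)^2}
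    \leq C R (L / \ell)^{d-1} .
  \end{align}
  Next, Lemma~\ref{lem:density} and $L^d - w^d \leq C L^{d-1} (r + \ell)$ imply
  \begin{align}
    \left| \Expect{\rbeta_p (X')} - L^d b_p (r) \right| &\leq {\bf 1}_{r < r_0} + C L^{d-1} \ell^{-d} (R + r) g(r) .
  \end{align}
  For $r > L/5$, the last term also bounds $L^d b_p (r)$.
  By \eqref{eqn:g}, the integral of the right-hand side over $[0, \infty)$ is at most $C R (L / \ell)^{d-1}$, which completes the proof.
\end{proof}

\subsection{From Poisson to Uniform Points}
\label{sec:4.3}

As in \cite{DERS26,Yuk98}, we pass to a fixed number of points by bounding the effect of removing a random point.
\begin{lemma}
  \label{lem:uniform}
  Let $A$ be a randomly colored set of $n$ independent and uniformly distributed points in $[0,1]^d$.
  If $n \geq C_d \, k \Lambda$, with $C_d$ sufficiently large, then
  \begin{align}
    \left| \frac{\Expect{\Cost{p}{A}}}{n^{1-1/d}} - c_{s,p,d} \right| &\leq C \left( \frac{\Lambda^{d-1}}{k} \right)^{1-1/d} \left( \frac{k \Lambda}{n} \right)^{1/d} .
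    \label{eqn:uniform}
  \end{align}
\end{lemma}
\begin{proof}
  Define $L$ by $n = k L^d$, so $L^d \geq C_d \Lambda$ and in particular $L \geq 20 \delta$.
  We work in $Q = Q_L$, decomposed into cells as before.
  Let $A^m$ be a randomly colored set of $m$ uniform points in $Q$, and $\mu_m = \Expect{I(A^m)}$.

  \smallskip
  The removal of a point changes $\Lspace_r \cap \sigma$ only if this point is one of those counted by $M_\sigma$, and in this case both versions of $\Lspace_r \cap \sigma$ are described by at most $M_\sigma$ balls.
  Averaging over the removed point and using \eqref{eqn:retraction}, \eqref{eqn:Basu}, and Lemma~\ref{lem:cutting}~(3), we get
  \begin{align}
    | \mu_m - \mu_{m-1} | &\leq \frac{C}{m} \sum\nolimits_\sigma \int\nolimits_J \Expect{M_\sigma^{d+1} (A^m)} \diff r .
    \label{eqn:remove}
  \end{align}
  Write $\Pi_m$ for a Poisson variable with mean $m$.
  The number $M_\sigma$ depends only on the points in $D^+ \cap Q$, which takes up a fraction $\theta \leq \frac{1}{2}$ of $Q$.
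  The probability that this set contains exactly $j$ points of $A^m$, divided by $\Prob{\Pi_{\theta m} = j}$, is $\Prob{\Pi_{(1 - \theta) m} = m-j} / \Prob{\Pi_m = m}$, which is bounded by Stirling's formula.
  At the expense of a constant factor, we can therefore replace $A^m$ in \eqref{eqn:remove} by Poisson point processes with intensity $\varrho = m/n$ per color.
  For $n/2 \leq m \leq 2n$, Lemma~\ref{lem:local} gives
  \begin{align}
    | \mu_m - \mu_{m-1} | &\leq \tfrac{C}{n} (L / \ell)^d \Lambda^{d+1} \ell \leq C \Lambda^{2d} / k .
  \end{align}
  We have $\mu_m \leq C L (1+m)^d$ for all $m$, and $\Pi_n$ falls outside $[n/2, 2n]$ with probability at most $2 e^{-n/C}$.
  Together with $\Expect{| \Pi_n - n |} \leq \sqrt{n}$, this implies
  \begin{align}
    \left| \Expect{\mu_{\Pi_n}} - \mu_n \right| &\leq C \Lambda^{2d} \sqrt{n} / k + C \leq C L^{d/2} \leq C R (L / \ell)^{d-1} .
    \label{eqn:dePoisson}
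  \end{align}
  Note that $\Expect{\mu_{\Pi_n}}$ is the expectation in Lemma~\ref{lem:boundary}.

  \smallskip
  It remains to consider the radii $r > L/5$.
  Split $Q$ into at most $C$ congruent cubes of diameter at most $L/5$.
  If each of them contains all colors, then $\rbeta_p (\Lspace_r) = 0$ for these radii.
  For $A^n$, this fails with probability at most $C k e^{- L^d / C}$, so these radii add at most $C L n^d k e^{- L^d / C}$ to the expected integral.
  Since $n = k L^d$, this is at most $C$ if $C_d$ is large enough.
  We conclude that $\Expect{\int_0^\infty \rbeta_p (\Lspace_r) \diff r}$ differs from $L^d \int_0^\infty b_p \diff r$ by at most $C R (L / \ell)^{d-1}$.
  Multiplying by $2/L$ to get the cost in the unit cube, and dividing by $n^{1-1/d}$, we obtain \eqref{eqn:uniform}.
\end{proof}

\subsection{The Limit of Many Colors}
\label{sec:4.4}

In a window of size $\ell$, only a bounded expected number of colors matter, and their balls are almost half-spaces.
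\begin{lemma}
  \label{lem:limit}
  For every $\tau \in \Rspace$, the sequence $\ell^d b_p (r_0 + \ell \tau)$ has a positive limit as $k \to \infty$.
\end{lemma}
\begin{proof}
  Set $r = r_0 + \ell \tau$ and $\lambda = d \nu_d^{1/d}$.
  By \eqref{eqn:scales}, the function $\eta \mapsto \nu_d (r + \ell \eta)^d - \ln k$ converges to $\lambda (\tau + \eta)$, and its derivative to $\lambda$, uniformly on bounded sets.
  Fix $w \geq 1$ and $\xi = w \sqrt{d}$, and call a color \emph{relevant} if it does not occur in $D_{r - \ell \xi} (0)$.
  The other colors cover $Q_{w \ell}$.
  Of a relevant color, only the points $(r + \ell \eta) \uuu$ with $|\eta| \leq \xi$ and $\uuu \in \Sspace^{d-1}$ affect $\Lspace_r \cap Q_{w \ell}$.

  \smallskip
  The number of relevant colors is binomial and converges to a Poisson variable with mean $e^{\lambda (\xi - \tau)}$.
  Given the relevant colors, their pairs $(\eta, \uuu)$ form independent Poisson point processes, whose intensities converge uniformly to $\lambda$ with respect to the product of length and the uniform distribution on the sphere.
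  The list of these point sets therefore converges in total variation, and every moment of the total number of pairs is bounded uniformly in $k$.

  \smallskip
  After scaling by $1 / \ell$, the ball of $(\eta, \uuu)$ consists of the points $x$ that satisfy
  \begin{align}
    \langle x, \uuu \rangle &\geq \eta + \tfrac{\ell}{2r} \| x - \eta \uuu \|^2 ,
    \label{eqn:halfspace}
  \end{align}
  and the last term tends to $0$ uniformly in $Q_w$.
  Under the limit distribution, the $\eta$ have a joint density, so almost surely $\max_{x \in Q_w} \min_j ( \langle x, \uuu_j \rangle - \eta_j ) \neq 0$ for every non-empty subset of the pairs.
  For such a list of pairs, the nerve of the scaled lunes restricted to $Q_w$ is the same for all large $k$.
  Hence, $\beta_p^* (Q_{w \ell})$ converges in distribution, and by \eqref{eqn:Basu} and the bounded moments also in expectation.
  By Lemma~\ref{lem:density}, $\ell^d b_p (r)$ differs from $w^{-d} \, \Expect{\beta_p^* (Q_{w \ell})}$ by at most $C / w$.
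  Since $w$ is arbitrary, $\ell^d b_p (r)$ converges.

  \smallskip
  To see that the limit is positive, let $w = 6$ and consider the sets
  \begin{align}
    P(\ee) &= \left\{ x \mid \max\nolimits_{j \leq d} |x_j| \leq 2 + \ee \mbox{ and } \max\nolimits_{j \leq p+1} |x_j| \geq 1 - \ee \right\} .
  \end{align}
  The set $P(0)$ is described by $2d+1$ colors: $2d$ of them with one half-space $\pm x_j \geq -2$ each, and one with the $2p+2$ half-spaces $\pm x_j \geq 1$ for $j \leq p+1$.
  A small neighborhood of this list has positive probability in the limit.
  For lists in this neighborhood and large $k$, \eqref{eqn:halfspace} implies that the scaled copy of $\Lspace_r \cap Q_{6 \ell}$ is sandwiched between $P(- \frac{1}{4})$ and $P(\frac{1}{4})$.
  The claim follows from \eqref{eqn:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Parts (1) and (2)]
  The substitution $r = r_0 + \ell \tau$ turns \eqref{eqn:constant} into
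  \begin{align}
    c_{s,p,d} &= \left( \Lambda^{d-1} / k \right)^{1-1/d} \cdot 2 \int\nolimits_{- r_0 / \ell}^\infty \ell^d b_p (r_0 + \ell \tau) \diff \tau .
  \end{align}
  For $k \geq 2$, we have $| \nu_d (r + \delta)^d - \ln k | \geq \nu_d r_0^{d-1} | r + \delta - r_0 | \geq | \tau + \sqrt{d} | / C$, so the integrand is at most $C e^{- |\tau| / C}$ by \eqref{eqn:density}.
  Part~(2) thus follows from Lemma~\ref{lem:limit} and dominated convergence.
  Together with Lemma~\ref{lem:positive}, it implies $( \Lambda^{d-1} / k )^{1-1/d} \leq C c_{s,p,d}$ for all $s \geq 0$, so Part~(1) follows from Lemma~\ref{lem:uniform}.
\end{proof}

\subsection{The Planar Constants are Decreasing}
\label{sec:4.5}

Let $d=2$, and let the colors be stationary Poisson point processes with intensity $1$, as in Section~\ref{sec:3.3}.
Fix a square $Q$, and write $H_k (t) = \Expect{\beta_1 (\Lspace_r \cap Q)} / \area Q$ for $k$ colors.
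For $k \geq 2$, we bound $G_k = k (H_k - H_{k-1})$ in two ways.
The first bound is useful for small and the second for large disks.
\begin{lemma}
  \label{lem:first}
  For every $t > 0$, the ratio $H_k / F_k'$ is non-increasing in $k$ and at most $t$.
  In particular, $G_k \leq - H_k F_k'' / F_k'$ for $k \geq 2$.
\end{lemma}
\begin{proof}
  By Alexander duality, $\beta_1 (\Lspace_r \cap Q)$ is the number of components of $\Rspace^2 \setminus \Lspace_r$ contained in $Q$, which we call \emph{holes}.
  Each hole is a finite union of bounded components of the open sets $\Rspace^2 \setminus U_i$, which we call \emph{pieces} of color $i$.
  The \emph{height} of a hole or piece is the infimum of its second coordinates.
  There are countably many pieces, so stationarity implies that any given number is almost surely not the height of a piece.
  By independence, pieces of different colors almost surely have different heights.
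  We can therefore give each hole the color of its lowest piece, and by symmetry, a fraction $1/k$ of the expected number of holes have color $0$.

  \smallskip
  Now delete the last color, $s \geq 1$, and mark the leftmost lowest point in the closure of every resulting hole.
  Each original hole of color $0$ contains a new hole of color $0$ with the same height, namely the one that contains its lowest piece.
  The marked point of this new hole belongs to $U_s$, else the original hole would contain a neighborhood of this point and be lower.
  Since $U_s$ is independent of the other colors, it contains any given marked point with probability $\varphi$.
  Hence, $H_k / k \leq \varphi H_{k-1} / (k-1)$.
  This is the claimed monotonicity because $F_k' = k e^{-t} \varphi^{k-1}$.
  It also gives $G_k \leq (k - (k-1) / \varphi) H_k = - H_k F_k'' / F_k'$.
  Finally, Lemma~\ref{lem:sweep} with $K = Q$ implies $H_1 \leq t e^{-t} = t F_1'$.
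\end{proof}

\begin{lemma}
  \label{lem:second}
  The functions $H_k$ are continuous for $t > 0$, and for $k \geq 2$, the upper right derivative of $H_k$ is at most $F_k' - G_k$.
\end{lemma}
\begin{proof}
  For $\ttt = (t_0, \ldots, t_s)$, let $H(\ttt)$ be defined like $H_k$ but with disks of area $t_i$ for color $i$, and let $H^i (\ttt)$ be the same with color $i$ deleted.
  These functions are continuous at $(t, \ldots, t)$.
  Indeed, $\min_{x \in Q} \max_j \| x - y_j \|$ is a convex function of $(y_1, \ldots, y_m)$ with minimum $0$, so it equals $r > 0$ only on a set of measure zero.
  Almost surely, the nerve of the lunes restricted to $Q$ is therefore unaffected by small changes of the radii, and \eqref{eqn:Basu} permits dominated convergence.

  \smallskip
  Suppose $t_i = t$, and let $\ttt'$ be obtained by increasing this coordinate to $t + \ee$.
  Condition on the other colors and apply Lemma~\ref{lem:sweep} to $K = Q \cap \bigcap_{j \neq i} U_j$.
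  Taking expectations gives
  \begin{align}
    e^{t + \ee} \left[ H(\ttt') - H^i (\ttt) \right] - e^t \left[ H(\ttt) - H^i (\ttt) \right] &\leq \ee \prod\nolimits_{j \neq i} (1 - e^{- t_j}) ,
  \end{align}
  and therefore
  \begin{align}
    H(\ttt') - H(\ttt) &\leq \ee e^{-t} \prod\nolimits_{j \neq i} (1 - e^{- t_j}) - (1 - e^{- \ee}) \left[ H(\ttt) - H^i (\ttt) \right] .
  \end{align}
  Increase the $k$ coordinates from $t$ to $t + \ee$, one after the other.
  By continuity, each step adds at most $\ee \, [ e^{-t} \varphi^{k-1} - H_k (t) + H_{k-1} (t) ] + o(\ee)$, and the sum over the $k$ steps is the claimed bound.
\end{proof}

We will mix the two bounds with weights $1 - \alpha$ and $\alpha$, chosen so that no estimate of $H_k$ itself is needed.
Fix $k \geq 2$, write $F = F_k$, and define
\begin{align}
  \omega = \sqrt{1 - 1/k} , \qquad \gamma = \frac{1}{1 + \omega} = k (1 - \omega) , \qquad \alpha = \max \left\{ 0, \, 1 - \gamma \, \frac{1 - F}{F'} \right\} .
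\end{align}
\begin{lemma}
  \label{lem:weight}
  The function $\alpha$ is continuous and non-decreasing, has values in $[0,1]$, and vanishes exactly on an interval $(0, t_*]$.
  Furthermore,
  \begin{enumerate}[(1)]
    \item $\gamma + F'' / F' \geq 0$ for $t \leq t_*$, and $\alpha' = \gamma + (1 - \alpha) F'' / F'$ for $t > t_*$;
    \item $\Expect{\alpha (T_k)} \leq \gamma / 2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The function $q = (1-F) / F' = \frac{1}{k} \sum_{j=0}^{k-1} \varphi^{-j}$ decreases from $\infty$ to $1$, which implies the first sentence, with $q(t_*) = 1 / \gamma$.

  \smallskip
  (1) We have $q' = -1 - q F'' / F' \leq 0$.
  For $t \leq t_*$, this gives $F'' / F' \geq - 1/q \geq - \gamma$.
  For $t > t_*$, it gives $\alpha' = - \gamma q' = \gamma + (1 - \alpha) F'' / F'$.

  \smallskip
  (2) Set $y = \varphi^{(k-1)/2}$, so $F = y^{2k/(k-1)}$.
  The inequality between the arithmetic and geometric means gives $q \geq 1/y$, and thus $\alpha \leq \max \{ 0, 1 - \gamma / y \}$.
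  Using $(1 - \gamma)^2 = \gamma^2 (k-1) / k$, we get
  \begin{align}
    \Expect{\alpha (T_k)} &\leq \frac{2k}{k-1} \int\nolimits_\gamma^1 (y - \gamma) \, y^{2/(k-1)} \diff y
    = \gamma^2 \, \Expect{Y^{2/(k-1)}} \leq \gamma^2 \, \Expect{Y^2}^{1/(k-1)} ,
  \end{align}
  in which $Y$ has density $2 (y - \gamma) / (1 - \gamma)^2$ on $[\gamma, 1]$, and the last step is Jensen's inequality.
  Since $\gamma \leq 2 - \sqrt{2} < 0.6$, we have $\Expect{Y^2} = (3 + 2 \gamma + \gamma^2) / 6 < 0.76 < e^{-1/4}$.
  Finally, $(1 - 1/k)^{k-1} \geq 1/e$ implies
  \begin{align}
    \Expect{Y^2}^{1/(k-1)} &\leq (1 - 1/k)^{1/4} = \sqrt{\omega} \leq \frac{1 + \omega}{2} = \frac{1}{2 \gamma} ,
  \end{align}
  which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part (3)]
  Let $k = s+1 \geq 2$, and consider the continuous function
  \begin{align}
    \psi &= t^{-1/2} \left[ \gamma H_k - G_k + \alpha F' \right] = t^{-1/2} \left[ k (H_{k-1} - \omega H_k) + \alpha F' \right] ,
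  \end{align}
  which is integrable by Lemma~\ref{lem:first}.
  For $t \leq t_*$, Lemmas~\ref{lem:first} and \ref{lem:weight}~(1) give $\psi \geq 0$.
  For $t > t_*$, Lemma~\ref{lem:second} and the fact that $t^{-1/2}$ decreases imply that the upper right derivative of $\Psi = t^{-1/2} \alpha H_k$ is at most
  \begin{align}
    t^{-1/2} \left[ \alpha' H_k + \alpha (F' - G_k) \right]
    = t^{-1/2} \left[ \gamma H_k + (1 - \alpha) H_k F'' / F' - \alpha G_k + \alpha F' \right] \leq \psi ,
  \end{align}
  again by Lemmas~\ref{lem:first} and \ref{lem:weight}~(1).
  The function $\Psi$ is continuous and non-negative, with $\Psi (t_*) = 0$.
  It follows that $\int_{t_*}^\infty \psi \diff t \geq 0$, and thus $\int_0^\infty \psi \diff t \geq 0$.

  \smallskip
  Now let $Q$ grow.
  By Lemma~\ref{lem:density}, $H_k$ and $H_{k-1}$ converge to the densities of holes, and by Lemma~\ref{lem:first} they are dominated by $t F_k'$ and $t F_{k-1}'$.
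  Hence,
  \begin{align}
    k (\omega h_k - h_{k-1}) \leq \Expect{\alpha (T_k) \, T_k^{-1/2}} \leq \Expect{\alpha (T_k)} \cdot \Expect{T_k^{-1/2}} \leq \gamma a_k = k (1 - \omega) a_k .
  \end{align}
  The second inequality holds because a non-decreasing and a decreasing function of $T_k$ are negatively correlated, and the third is Lemma~\ref{lem:weight}~(2).
  With Lemma~\ref{lem:Euler}, we conclude
  \begin{align}
    \sqrt{\pi (k-1)} \cdot (c_{s-1} - c_s) &= (a_{k-1} - \omega a_k) + (h_{k-1} - \omega h_k) \geq a_{k-1} - a_k > 0 .
  \end{align}

  \smallskip
  The upper bound in \eqref{eqn:main3} follows from $a_k \leq \frac{1}{2} \sqrt{\pi}$ and Lemma~\ref{lem:first}, which gives $h_k \leq \Expect{\sqrt{T_k}} \leq \sqrt{1 + \ln k}$ since $\Expect{T_k} = \sum_{j=1}^k 1/j$.
  The lower bound is trivial for $k=1$.
  For $k \geq 2$, we use $b_0 \geq \max \{ 0, (t F')' \}$ and integrate by parts:
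  \begin{align}
    \sqrt{\pi k} \cdot c_s &\geq \int\nolimits_0^{\ln k} (t F')' \, t^{-1/2} \diff t \geq \sqrt{\ln k} \cdot F' (\ln k) = \sqrt{\ln k} \cdot (1 - 1/k)^{k-1} \geq \tfrac{1}{e} \sqrt{\ln k} .
  \end{align}
  This completes the proof of the theorem.
\end{proof}

\subsection{Monotonicity Fails in High Dimensions}
\label{sec:4.6}

In high dimensions, two colors create many small lunes that are isolated from all others.
\begin{proposition}
  \label{prop:high}
  There is an absolute constant $\ee > 0$ such that $c_{1,0,d} \geq \ee \, 2^d d^{-2} c_{0,0,d}$ for all $d \geq 2$.
  In particular, $c_{1,0,d} > c_{0,0,d}$ if $d$ is sufficiently large.
\end{proposition}
\begin{proof}
  Write $t = \nu_d r^d$.
  For one color, the components of $\Lspace_r \cap Q_w$ that touch $\partial Q_w$ are at most as many as the balls that do, so they do not affect the density.
  The lowest point of any other component is the lowest point of a ball and not interior to any other ball.
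  Hence, $b_0 \leq e^{-t}$ and $c_{0,0,d} \leq 2 \nu_d^{-1/d} \Gamma (1 + 1/d) \leq 2 \nu_d^{-1/d}$.

  \smallskip
  For two colors, the pairs of points with different colors and distance between $2r \sqrt{1 - d^{-2}}$ and $2r$ have density $2^d t \, [ 1 - (1 - d^{-2})^{d/2} ] \geq 2^d t / (3d)$.
  The lune of such a pair is non-empty and within distance $r/d$ of the midpoint.
  It is a component of $\Lspace_r$ if no other point is within distance $r + r/d$ of the midpoint, which by the Slivnyak--Mecke Formula has probability at least $e^{-2et}$.
  So $b_0 \geq 2^d t e^{-2et} / (3d)$, and \eqref{eqn:constant} gives $c_{1,0,d} \geq \frac{1}{3} \nu_d^{-1/d} \, 2^d d^{-2} \int_0^1 t e^{-2et} \diff t$.
\end{proof}

\section{Discussion}
\label{sec:5}

We have determined the asymptotic expected cost of growing lunes in every dimension and degree, for any number of colors with $s \log s = o(n)$, and we have shown that the constants of the planar lunar EMST are strictly decreasing.
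The following questions are not answered by our arguments.
\smallskip \begin{itemize}
  \item The values of $c_{s,p,d}$ and $\kappa_{p,d}$ remain unknown.
  In the plane, \eqref{eqn:main3} gives $1 / (e \sqrt{\pi}) \leq \kappa_{0,2} \leq 1 / \sqrt{\pi}$.
  Can $\kappa_{0,2}$ be computed from the half-spaces in the proof of Lemma~\ref{lem:limit}?

  \smallskip
  \item The error in \eqref{eqn:main1} has the order of the relative volume of the layer in which the boundary of the cube affects the lunes.
  We have not proved a matching lower bound.
  Is there a second term of this order?

  \smallskip
  \item What is the smallest dimension in which $c_{s,0,d}$ is not decreasing in $s$?
  How do the results change for colors with unequal probabilities, as allowed in \cite{DERS26}?
\end{itemize}

\appendix

\section{Sweeping the Uncovered Region}
\label{app:A}

In this appendix, we prove Lemma~\ref{lem:sweep}.
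Counting the features of a Boolean model by their extreme points in a fixed direction is a classic technique; see e.g.\ \cite{Mol97}.
We use a relative version, in which the complement of $K$ is present from the start.
As a consequence, every event takes place at a point that is not interior to any disk, which explains the common factor $e^{-t}$ in \eqref{eqn:sweep}.

\subsection{Reduction to Polygons}
\label{app:A.1}

Take \eqref{eqn:sweep} as the definition of $\Theta_K$.
Replace each of the convex sets that make up $K$ by a convex polygon that contains it and is contained in its $\ee$-neighborhood, and let $K^\ee$ be the union.
Choosing the polygons generically, we may assume that $K^\ee$ is bounded by disjoint simple closed polygons whose vertices have pairwise different heights.
By compactness, neither the nerve of the convex sets nor that of their intersections with the disks is affected by the replacement once $\ee$ is small enough.
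The Nerve Theorem and dominated convergence thus give $\Theta_{K^\ee} (t) \to \Theta_K (t)$ for every $t > 0$, because $\beta_1$ is at most the square of the number of convex sets.
The two claimed properties are preserved by pointwise limits, so we assume from now on that $K$ is such a polygonal region.

\subsection{Births and Mergers}
\label{app:A.2}

Fix $t = \pi r^2$, write $V = \Rspace^2 \setminus U$, and consider the increasing family of open sets
\begin{align}
  S_y &= (\Rspace^2 \setminus K) \cup \{ x \in V \mid x_2 < y \} .
\end{align}
It begins with $\Rspace^2 \setminus K$ and ends with $\Rspace^2 \setminus (K \cap U)$.
By Alexander duality, the total change of $\beta_0 (S_y)$ is $\beta_1 (K \cap U) - \beta_1 (K)$.

\smallskip
An \emph{event} is a point of $K$ that is not interior to any disk and is a crossing of two circles, the top or bottom point of a circle, a vertex of $K$, or a crossing of a circle with $\partial K$.
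Almost surely, all crossings are transversal, there are finitely many events, they have pairwise different heights, and each is of only one kind and lies only on the circles and edges that define it.
Between the heights of consecutive events, the arcs and edges that bound $K \cap V$ are disjoint graphs of continuous functions of the height, so $\beta_0 (S_y)$ is constant.
At an event, $x$, the change is as follows.
\smallskip \begin{enumerate}[(i)]
  \item \emph{Two circles cross at $x$.}
  Near $x$, the set $V$ is a curved wedge with angle less than $\pi$.
  If this wedge lies above $x$, then it starts a new component, and we call $x$ a \emph{birth}.
  Otherwise, its swept part is non-empty and connected before and after the event.

  \item \emph{$x$ is the top or bottom point of a circle.}
  At the top point, the swept parts to the left and right of the disk get connected.
  At the bottom point, the swept part is locally connected before and after.

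  \item \emph{$x$ is a vertex of $K$.}
  Near $x$, the complement of $K$ is a wedge.
  If it lies above $x$, then it gets connected to the half-plane below $x$.
  Otherwise, the two already overlap before the event.

  \item \emph{A circle crosses $\partial K$ at $x$.}
  The two curves form four wedges, one above, one below, and one on either side of $x$.
  If $K \cap U$ is the wedge below, then the swept part of $V$ gets connected to the complement of $K$.
  Otherwise, the swept part of $V$ near $x$ is attached to the complement of $K$ before and after the event.
\end{enumerate} \smallskip
Call $x$ a \emph{junction} if it is as in the first case of (ii), (iii), or (iv).
The intersection of $S_{x_2}$ with a small disk centered at a junction has two components, which we call its \emph{sides}.
The junction is a \emph{merger} if its sides belong to different components of $S_{x_2}$.
A merger decreases the number of components by one, and any other junction leaves it unchanged.
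Hence,
\begin{align}
  \beta_1 (K \cap U) - \beta_1 (K) &= \# \mbox{births} - \# \mbox{mergers} .
  \label{eqn:count}
\end{align}

\subsection{Expected Numbers}
\label{app:A.3}

We compute the expectations in \eqref{eqn:count} with the Slivnyak--Mecke Formula \cite[Chapter~3]{ScWe08}.
For a crossing at $x$, write the two centers as $x + r \uuu$ and $x + r \uuu'$, in which $\uuu'$ is the unit vector $\uuu$ rotated counterclockwise by an angle $0 < \vartheta < \pi$.
The Jacobian of this parametrization is $r^2 \sin \vartheta$.
The uncovered wedge lies above $x$ iff the downward direction lies between $\uuu$ and $\uuu'$, which restricts $\uuu$ to an arc of length $\vartheta$.
No other disk covers $x$ with probability $e^{-t}$, so
\begin{align}
  \Expect{\# \mbox{births}} &= e^{-t} \area K \int\nolimits_0^\pi r^2 \vartheta \sin \vartheta \diff \vartheta = e^{-t} \, t \area K .
\end{align}
It follows that $\Theta_K (t) = e^t \, \Expect{\# \mbox{mergers}} \geq 0$.

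\smallskip
Let $\theta_r (x)$ be the probability that $x$ is a merger if the centers form a Poisson point process with intensity $1$ in $\Rspace^2 \setminus D_r (x)$, and let $\theta_r (x, \uuu)$ be this probability after adding the center $x + r \uuu$.
Write $\uuu_0$ for the downward unit vector, and ${\bf e} (x)$ for a unit tangent vector of $\partial K$ at $x$.
The map $(x, \uuu) \mapsto x + r \uuu$ on $\partial K \times \Sspace^1$ has Jacobian $r | \langle \uuu, {\bf e} (x) \rangle |$.
Adding the mergers of kinds (ii), (iii), and (iv), we get
\begin{align}
  \Theta_K (t) &= \int\nolimits_K \theta_r (x, \uuu_0) \diff x + \sum_{x {\rm ~vertex~of~} K} \theta_r (x)
  + r \int\nolimits_{\partial K} \int\nolimits_{\Sspace^1} | \langle \uuu, {\bf e} (x) \rangle | \, \theta_r (x, \uuu) \diff \uuu \diff x .
  \label{eqn:Theta}
\end{align}
It remains to show that the probabilities in \eqref{eqn:Theta} are non-decreasing in $r$.

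\smallskip
Let $r' = r + \ee$ with $\ee > 0$.
Move every center by the distance $\ee$ straight away from $x$, and increase the radius to $r'$.
Each new disk contains the old one, and the added center, if any, moves to $x + r' \uuu$.
The other moved centers form a Poisson point process outside $D_{r'} (x)$ whose intensity at distance $\rho$ from $x$ is $(\rho - \ee) / \rho < 1$.
Adding an independent Poisson point process raises the intensity to $1$.
We have thus coupled the configurations for $r$ and $r'$ such that the corresponding sets satisfy $U \subseteq U'$, and therefore $S_{x_2}' \subseteq S_{x_2}$.
Whether $x$ is a junction depends only on $x$ and $\uuu$, and if it is, then near $x$ each of its two sides in $S_{x_2}'$ is contained in the corresponding side in $S_{x_2}$.
Sides that are not connected in $S_{x_2}$ are not connected in its subset.
Hence, if $x$ is a merger for $r$, then it is also a merger for $r'$.
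This implies that $\Theta_K$ is non-decreasing and completes the proof of Lemma~\ref{lem:sweep}.
\qed

\section{Notation}
\label{app:N}

\begin{table}[h!]
  \centering
  \begin{tabular}{ll}
    $k = s+1$, $d$, $p$ & number of colors, dimension, homology degree \\
    $U_i$, $\Lspace_r$ & union of the balls of color $i$, union of the lunes \\
    $Q_w$ & cube with side $w$ centered at the origin \\
    $\Lambda, R, \ell, \delta, r_0$ & scales defined in \eqref{eqn:scales} \\
    $N_\sigma, M_\sigma, W_\sigma$ & local complexities of a cell \\
    $b_p (r)$ & density of the $p$-th Betti number \\
    $c_{s,p,d}$, $c_s$, $\kappa_{p,d}$ & asymptotic constants \\
    $t = \pi r^2$, $\varphi = 1 - e^{-t}$, $F_k = \varphi^k$ & area of a disk, covering probabilities \\
    $H_k$, $G_k$ & expected holes per area, scaled increment \\
    $a_k$, $h_k$ & contributions of the Euler characteristic and the holes
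  \end{tabular}
  \caption{Frequently used symbols.}
\end{table}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Ale94}
{\sc K.S.\ Alexander.}
Rates of convergence of means for distance-minimizing subadditive Euclidean functionals.
\emph{Ann.\ Appl.\ Probab.} {\bf 4} (1994), 902--922.

\bibitem{AvBe92}
{\sc F.\ Avram and D.\ Bertsimas.}
The minimum spanning tree constant in geometrical probability and under the independent model: a unified approach.
\emph{Ann.\ Appl.\ Probab.} {\bf 2} (1992), 113--130.

\bibitem{Bas99}
{\sc S.\ Basu.}
On bounding the Betti numbers and computing the Euler characteristic of semi-algebraic sets.
\emph{Discrete Comput.\ Geom.} {\bf 22} (1999), 1--18.

\bibitem{BKRR23}
{\sc U.\ Bauer, M.\ Kerber, F.\ Roll and A.\ Rolle.}
A unified view on the functorial nerve theorem and its variations.
\emph{Expo.\ Math.} {\bf 41} (2023), 125503.

\bibitem{BHH59}
{\sc J.\ Beardwood, J.H.\ Halton and J.M.\ Hammersley.}
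The shortest path through many points.
\emph{Math.\ Proc.\ Cambridge Phil.\ Soc.} {\bf 55} (1959), 299--327.

\bibitem{CDES26}
{\sc S.\ Cultrera di Montesano, O.\ Draganov, H.\ Edelsbrunner and M.\ Saghafian.}
Chromatic alpha complexes.
\emph{Found.\ Data Sci.} {\bf 8} (2026), 30--62.

\bibitem{DiPo19}
{\sc V.\ Divol and W.\ Polonik.}
On the choice of weight functions for linear representations of persistence diagrams.
\emph{J.\ Appl.\ Comput.\ Topol.} {\bf 3} (2019), 249--283.

\bibitem{DERS25}
{\sc O.\ Draganov, H.\ Edelsbrunner, S.\ Rosenmeier and M.\ Saghafian.}
Expected length of the Euclidean minimum spanning tree and $1$-norms of chromatic persistence diagrams in the plane.
\texttt{arXiv:2510.23373}, 2025.

\bibitem{DERS26}
{\sc O.\ Draganov, H.\ Edelsbrunner, S.\ Rosenmeier and M.\ Saghafian.}
Lunar generalizations of the Euclidean minimum spanning tree in the plane and their expected costs.
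\texttt{arXiv:2608.27118}, 2026.

\bibitem{Hal85}
{\sc P.\ Hall.}
Distribution of size, structure and number of vacant regions in a high-intensity mosaic.
\emph{Z.\ Wahrsch.\ Verw.\ Gebiete} {\bf 70} (1985), 237--261.

\bibitem{HST18}
{\sc Y.\ Hiraoka, T.\ Shirai and K.D.\ Trinh.}
Limit theorems for persistence diagrams.
\emph{Ann.\ Appl.\ Probab.} {\bf 28} (2018), 2740--2780.

\bibitem{Mol97}
{\sc I.\ Molchanov.}
\emph{Statistics of the Boolean Model for Practitioners and Mathematicians.}
Wiley, Chichester, England, 1997.

\bibitem{ReYu94}
{\sc C.\ Redmond and J.E.\ Yukich.}
Limit theorems and rates of convergence for Euclidean functionals.
\emph{Ann.\ Appl.\ Probab.} {\bf 4} (1994), 1057--1073.

\bibitem{ScWe08}
{\sc R.\ Schneider and W.\ Weil.}
\emph{Stochastic and Integral Geometry.}
Springer, Berlin, Germany, 2008.

\bibitem{Ste88}
{\sc J.M.\ Steele.}
Growth rates of Euclidean minimal spanning trees with power weighted edges.
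\emph{Ann.\ Probab.} {\bf 16} (1988), 1767--1787.

\bibitem{YSA17}
{\sc D.\ Yogeshwaran, E.\ Subag and R.J.\ Adler.}
Random geometric complexes in the thermodynamic regime.
\emph{Probab.\ Theory Related Fields} {\bf 167} (2017), 107--142.

\bibitem{Yuk98}
{\sc J.E.\ Yukich.}
\emph{Probability Theory of Classical Euclidean Optimization Problems.}
Springer, Berlin, Germany, 1998.

\end{thebibliography}

\end{document}
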